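\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\circl}{\mathbb{S}^1}
\newcommand{\Zs}{\mathbb{Z}^*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isospectral deformations by period maps]{Isospectral deformations for the Neumann--Poincar\'e operator by period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectrum of the Neumann--Poincar\'e operator does not determine a plane curve up to M\"obius transformations, even among real-analytic convex curves. Every non-circular ellipse, and every curve close to one in an analytic norm, belongs to an infinite-dimensional family of isospectral curves. Near an ellipse the eigenvalues can moreover be prescribed independently of one another. The proofs use a holomorphic period map of Grunsky type with values in a weighted space of matrices.
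\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
The Neumann--Poincar\'e operator of a smooth Jordan curve is the boundary integral operator of the double layer potential. Apart from the trivial eigenvalue $1$, its non-zero eigenvalues occur in pairs $\pm\lambda_n$, whose reciprocals are the classical Fredholm eigenvalues of the curve. They are unchanged by M\"obius transformations. For the ellipse with semi-axes $1+k$ and $1-k$ one has $\lambda_n=k^n$ \cite{BergmanSchiffer,Schiffer57}.

M. Schiffer \cite{Schiffer57,Schiffer81} computed the first variation of the $\lambda_n$, and identified them with the singular values of the Grunsky operator. D. Khavinson, M. Putinar and H. S. Shapiro \cite{KPS} gave a modern account of their variational description, and they have been much studied as the plasmonic resonances of a particle \cite{AKMP,Grieser}. The inverse problem is to decide whether these numbers determine the curve, up to M\"obius transformations and reflections. For the circle they do. Indeed, Shapiro \cite{Shapiro} showed that no other curve has an operator of finite rank; see also Y. Miyanishi and T. Suzuki \cite{MiyanishiSuzuki}, who study what the eigenvalues reveal about the shape. To our knowledge the problem has remained open for smooth curves in general, and for ellipses in particular. For the Laplacian, H. Hezari and S. Zelditch \cite{HezariZelditch} proved that ellipses of small eccentricity are determined by their spectrum among all smooth domains.

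In this paper we answer the question in the negative. Every non-circular ellipse lies in an infinite-dimensional family of real-analytic, strictly convex curves with exactly the same eigenvalues, and the family meets each M\"obius class at most four times. The same holds for every curve in an analytic neighbourhood of the ellipse, so that rigidity fails on an open set (Theorem \ref{th:main}). We also show that every real sequence with $|\lambda_n k^{-n}-1|\leq \varepsilon/n^2$ is the sequence of eigenvalues of such a curve, where $\varepsilon>0$ depends only on $k$ (Theorem \ref{th:prescribe}).

Our method comes from the period mapping of D. Radnell, E. Schippers and W. Staubach \cite{RSS}, which extends that of S. Nag and D. Sullivan \cite{NagSullivan} and of L. Takhtajan and L.-P. Teo \cite{TakhtajanTeo}. In \cite{RSS}, sewing separates a surface into finitely many moduli and an infinite-dimensional rigging, and the Grunsky operator is shown to be a holomorphic function of these data. Here we sew a disk to the inside of an ellipse. The modulus is $k$, and the sewing map takes the place of the rigging. Holomorphicity in the operator norm is too weak for our purpose, since the eigenvalues accumulate at zero exponentially fast. We show that the period matrix is holomorphic with values in a much smaller space, on which all of the eigenvalues together form a single holomorphic map. The implicit function theorem then applies with no loss of regularity. This last step follows the pattern of the inverse Sturm--Liouville theory of J. P\"oschel and E. Trubowitz \cite{PoschelTrubowitz}, in which the symmetric part of the data controls the spectrum and the remaining part is free.

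\subsection{Dirichlet forms and Fredholm eigenvalues}
We fix notation and recall the classical results that we need. Let
\[ \disk^-=\{\zeta : |\zeta|>1\}\cup\{\infty\}, \qquad \circl=\{\zeta:|\zeta|=1\}, \qquad A(\rho)=\{\zeta : \rho<|\zeta|<1/\rho\}, \]
and let $\Zs=\mathbb{Z}\setminus\{0\}$. Functions on $\circl$ are identified with $2\pi$-periodic functions of $\theta$ by setting $\zeta=e^{i\theta}$.

Let $\Gamma\subset\mathbb{C}$ be a smooth Jordan curve, and let $\Omega^+$ and $\Omega^-$ be the bounded and unbounded components of $\sphere\setminus\Gamma$. The Neumann--Poincar\'e operator is
\[ K_\Gamma u(z)=\frac1\pi\int_\Gamma u(w)\,\frac{\partial}{\partial n_w}\log|w-z|\,|dw|, \qquad z\in\Gamma, \]
where $n_w$ is the outward normal. We let it act on the real Sobolev space $H^{1/2}(\Gamma)$. There it is compact, and self-adjoint for an equivalent inner product \cite{KPS}. For $u_1,u_2\in H^{1/2}(\Gamma)$, with harmonic extensions $U_1^\pm,U_2^\pm$ to $\Omega^\pm$, set
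\[ Q^\pm(u_1,u_2)=\iint_{\Omega^\pm}\nabla U_1^\pm\cdot\nabla U_2^\pm\,dA. \]
Each of these forms is an inner product on $H^{1/2}(\Gamma)/\mathbb{R}$.

\begin{theorem}[\cite{BergmanSchiffer,KPS,Schiffer57}]\label{th:classical}
The number $1$ is a simple eigenvalue of $K_\Gamma$, and all other eigenvalues lie in $(-1,1)$. The multiplicity of $\lambda\in(-1,1)$ is the dimension of the space of $u\in H^{1/2}(\Gamma)/\mathbb{R}$ such that
\begin{equation}\label{eq:pencil}
 Q^-(u,\cdot)=\frac{1+\lambda}{1-\lambda}\,Q^+(u,\cdot).
\end{equation}
For such $\lambda$, the multiplicities of $\lambda$ and $-\lambda$ are equal.
\end{theorem}

We write $\lambda_1(\Gamma)\geq\lambda_2(\Gamma)\geq\cdots$ for the eigenvalues in $(0,1)$.

\begin{definition}
Two curves are \emph{isospectral} if their Neumann--Poincar\'e operators have the same eigenvalues with the same multiplicities. They are \emph{equivalent} if one is the image of the other under a conformal or anticonformal automorphism of $\sphere$.
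\end{definition}

Equivalent curves are isospectral, by Theorem \ref{th:classical} and the conformal invariance of the Dirichlet integral.

We use the Cauchy estimates and the implicit function theorem for analytic maps of Banach spaces without further comment; see \cite{Chae}. The Cauchy estimates imply that a bounded map into $\ell^\infty$ is holomorphic if each of its coordinates is.

\section{Period map for curves sewn from an ellipse}

\subsection{Sewing a disk to an ellipse}
For $0<k<1$ let
\[ J_k(\zeta)=\zeta+k/\zeta, \qquad E_k=J_k(\circl), \]
and let $E_k^+$ be the domain enclosed by $E_k$. Every non-circular ellipse is similar to some $E_k$. The map $J_k$ is injective on $|\zeta|>\sqrt k$ and takes $\disk^-$ onto the outside of $E_k$. It takes the annulus $k<|\zeta|<1$ two-to-one onto $E_k^+$. Its critical points are $\pm\sqrt k$, and its critical values are the foci $\pm2\sqrt k$.

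Fix a number $r\in(0,1)$ and a compact interval $I\subset[r^2,1)$, which may be a single point. We always assume that $k\in I$. Unless stated otherwise, constants and the meaning of the word ``small'' depend only on $r$ and $I$.

Let $V_{\mathbb{C}}$ be the Banach space of functions $v(\theta)=\sum_{j\in\mathbb{Z}}\hat v_je^{ij\theta}$ such that
\[ \|v\|=\sup_j\,|\hat v_j|\,r^{-|j|}(1+|j|)^3<\infty, \]
and let $V$ be the real subspace of real-valued functions. The Laurent series $v^\sharp(\zeta)=\sum\hat v_j\zeta^j$ is holomorphic on $A(r)$ and bounded there by $2\|v\|$. Set
\[ h_v(\zeta)=\zeta\exp\big(iv^\sharp(\zeta)\big), \qquad \zeta\in A(r). \]
For small $v\in V$ this restricts to the analytic diffeomorphism $\theta\mapsto\theta+v(\theta)$ of $\circl$. We use it to sew $\disk^-$ to $E_k^+$.

Choose a smooth function $\chi:[1,\infty)\to[0,1]$ which equals $1$ on $[1,r^{-1/3}]$ and vanishes on $[r^{-2/3},\infty)$. Let
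\[ H_v(\zeta)=\zeta\exp\big(i\chi(|\zeta|)v^\sharp(\zeta)\big), \qquad |\zeta|\geq1. \]
For small $v\in V$ this map is $C^1$-close to the identity, equals the identity near $\infty$, and equals $h_v$ near $\circl$. It is therefore a diffeomorphism of the closure of $\disk^-$. Let $\mu_{k,v}$ be the Beltrami coefficient of $H_v\circ J_k^{-1}$ outside $E_k$, extended by zero to the sphere. Let $g_{k,v}$ be the quasiconformal map of $\sphere$ with this coefficient such that $g_{k,v}(z)=z+O(1/z)$ at $\infty$. Define
\[ \Gamma_{k,v}=g_{k,v}(E_k), \qquad f_{k,v}=g_{k,v}\circ J_k\circ H_v^{-1}. \]

\begin{lemma}\label{le:sewing}
For small $v\in V$ the following hold.
\begin{enumerate}
\item $\Gamma_{k,v}$ is a real-analytic Jordan curve of positive curvature, and $\Gamma_{k,0}=E_k$.
\item $g_{k,v}$ maps $E_k^+$ conformally onto the inside of $\Gamma_{k,v}$, $f_{k,v}$ maps $\disk^-$ conformally onto the outside, and
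\begin{equation}\label{eq:welding}
 g_{k,v}\circ J_k=f_{k,v}\circ h_v \quad\text{on }\circl.
\end{equation}
\item The parametrization $g_{k,v}\circ J_k$ depends real-analytically on $v$, as a bounded holomorphic function on a fixed annulus containing $\circl$.
\item As $v\to0$, the differences $g_{k,v}-\mathrm{id}$ and $f_{k,v}-J_k$ tend to zero uniformly, and uniformly in $k$.
\item If $v$ is $\pi$-periodic then $\Gamma_{k,v}$ is invariant under $z\mapsto-z$. If $v$ is odd then it is invariant under $z\mapsto\bar z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient $\mu_{k,v}$ is defined for all small $v\in V_{\mathbb{C}}$. It is holomorphic in $v$, satisfies $\|\mu_{k,v}\|_\infty\leq C\|v\|$, and is supported in the image under $J_k$ of $r^{-1/3}\leq|\zeta|\leq r^{-2/3}$. Claims (3) and (4) follow from the theorem of Ahlfors and Bers \cite{AhlforsBers} that normalized solutions of the Beltrami equation depend holomorphically on the coefficient. By the Cauchy estimates, $g_{k,v}\circ J_k$ is close to $J_k$ on $\circl$ together with any fixed number of derivatives. This gives (1). Claim (2) holds by construction. In the two cases of (5), $H_v$ and $J_k$ commute with the symmetry in question, and hence so does the normalized solution $g_{k,v}$.
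\end{proof}

\subsection{The period matrix}
The eigenvalues of a curve can be expressed through the action of its welding homeomorphism on $H^{1/2}$; see D. Partyka \cite{Partyka}, and \cite{NagSullivan,TakhtajanTeo}. We need a version of this in which the inner disk is replaced by $E_k^+$. For small $v\in V$ define the Grunsky kernel of the sewing map by
\begin{equation}\label{eq:kernel}
 L_v(\theta,\phi)=\log\left|\frac{h_v(e^{i\theta})-h_v(e^{i\phi})}{e^{i\theta}-e^{i\phi}}\right|
 =\log\frac{\sin\frac12\big(\theta-\phi+v(\theta)-v(\phi)\big)}{\sin\frac12(\theta-\phi)}.
\end{equation}
This is a smooth function on the torus. For $n\geq1$ set
\[ e_n=\frac{\cos n\theta}{\sqrt{\pi n}},\qquad e_{-n}=\frac{\sin n\theta}{\sqrt{\pi n}},\qquad \kappa_n=k^n,\qquad\kappa_{-n}=-k^n, \]
and for $n\in\Zs$ set
\[ t_n=\frac{1-\kappa_n}{1+\kappa_n},\qquad d_n=\frac1{t_n}-1=\frac{2\kappa_n}{1-\kappa_n}. \]
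The numbers $t_n$ are bounded above and below by positive constants. Let $\Delta_k$ be the diagonal operator on $\ell^2(\Zs)$ with entries $d_n$.

\begin{definition}
The \emph{period matrix} $P_k(v)$ is the matrix with entries
\begin{equation}\label{eq:period}
 P_k(v)_{nm}=-\frac{1}{\pi\sqrt{t_nt_m}}\int_0^{2\pi}\!\!\int_0^{2\pi}L_v(\theta,\phi)\,e_n'(\theta)\,e_m'(\phi)\,d\theta\,d\phi,\qquad n,m\in\Zs.
\end{equation}
\end{definition}

Since $L_v$ is smooth, real and symmetric, $P_k(v)$ is a self-adjoint Hilbert--Schmidt operator.

\begin{theorem}\label{th:matrix}
Let $v\in V$ be small and let $-1<\lambda<1$. The multiplicity of $\lambda$ as an eigenvalue of $K_{\Gamma_{k,v}}$ equals the multiplicity of $2\lambda/(1-\lambda)$ as an eigenvalue of $\Delta_k+P_k(v)$.
\end{theorem}

\begin{proof}
We transfer functions from $\Gamma_{k,v}$ to $\circl$ by means of $g_{k,v}\circ J_k$. Let $\mathcal{E}$ be the Dirichlet form of $\disk^-$ on $H^{1/2}(\circl)/\mathbb{R}$. The functions $e_n$, $n\in\Zs$, are an orthonormal basis for $\mathcal{E}$.

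By conformal invariance, $Q^+$ is the Dirichlet form of $E_k^+$ in the parameter $\theta$. For $n\geq1$ the function $\zeta^n+k^n\zeta^{-n}$ is a polynomial in $J_k(\zeta)$. With $\zeta=se^{i\theta}$, its real and imaginary parts are
\[ (s^n+k^ns^{-n})\cos n\theta \quad\text{and}\quad (s^n-k^ns^{-n})\sin n\theta. \]
Thus for every $n\in\Zs$, the harmonic extension of $e_n$ to $E_k^+$ has $s$-derivative $|n|t_ne_n$ at $s=1$. Green's formula gives $Q^+(e_n,e_m)=t_n\delta_{nm}$.

By (\ref{eq:welding}) we have $Q^-(u_1,u_2)=\mathcal{E}(u_1\circ h_v^{-1},u_2\circ h_v^{-1})$. The expansion $-\log|1-e^{ix}|=\sum_{n\geq1}n^{-1}\cos nx$ shows that for smooth functions
\[ \mathcal{E}(u_1,u_2)=-\frac1\pi\iint\log|e^{i\theta}-e^{i\phi}|\,du_1(\theta)\,du_2(\phi). \]
Changing variables by $h_v$, we obtain
\[ Q^-(u_1,u_2)=\mathcal{E}(u_1,u_2)-\frac1\pi\iint L_v(\theta,\phi)\,du_1(\theta)\,du_2(\phi). \]
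So in the $Q^+$-orthonormal basis $e_n/\sqrt{t_n}$, the bounded form $Q^-$ has matrix $\mathrm{Id}+\Delta_k+P_k(v)$. The claim now follows from (\ref{eq:pencil}).
\end{proof}

\subsection{Holomorphicity of $P_k(v)$ as a function of $v$}
For $n\in\Zs$ let
\[ w_n=r^{|n|}/|n|, \]
and let $\mathfrak{M}$ be the Banach space of complex matrices $P=(P_{nm})_{n,m\in\Zs}$ such that
\[ \|P\|_{\mathfrak{M}}=\sup_{n,m}\frac{|P_{nm}|}{w_nw_m}<\infty. \]
Every such matrix is Hilbert--Schmidt. For $j\geq1$ we denote by $b_j(v)=i(\hat v_j-\hat v_{-j})$ the coefficient of $\sin j\theta$ in $v$.

\begin{theorem}\label{th:holomorphic}
The map $P_k$ extends to a holomorphic map from a ball about $0$ in $V_{\mathbb{C}}$ into $\mathfrak{M}$, with $\|P_k(v)\|_{\mathfrak{M}}\leq C\|v\|$. The ball and the constant do not depend on $k\in I$. The derivative at the origin satisfies
\begin{equation}\label{eq:diagonal}
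 \big(DP_k(0)v\big)_{nn}=\frac{n\,b_{2n}(v)}{t_n},\qquad n\geq1.
\end{equation}
\end{theorem}

\begin{proof}
For $p=(n,m)\in\mathbb{Z}^2$ write $|p|=|n|+|m|$. Let $\mathfrak{A}$ be the Banach space of functions $L=\sum_p\hat L(p)e^{i(n\theta+m\phi)}$ such that
\[ \|L\|_{\mathfrak{A}}=\sup_p|\hat L(p)|\,r^{-|p|}(1+|p|)^3<\infty. \]
If $p+q=s$ then $r^{|p|+|q|}\leq r^{|s|}$, and one of $|p|$, $|q|$ is at least $|s|/2$. Hence
\[ \sum_{p+q=s}\frac{r^{|p|+|q|}}{(1+|p|)^3(1+|q|)^3}\leq\frac{16\,r^{|s|}}{(1+|s|)^3}\sum_{p\in\mathbb{Z}^2}\frac1{(1+|p|)^3}. \]
The last sum converges. Thus multiplication is continuous, and $\mathfrak{A}$ is a unital Banach algebra for an equivalent norm.

Consider the two linear expressions in $v$
\[ \delta_v=\tfrac12\big(v(\theta)-v(\phi)\big),\qquad \eta_v=\delta_v\cot\tfrac12(\theta-\phi). \]
Clearly $\|\delta_v\|_{\mathfrak{A}}\leq\|v\|$. If $v=e^{ij\theta}$ with $j\geq1$, then writing $\zeta=e^{i\theta}$ and $\omega=e^{i\phi}$ we have
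\begin{equation}\label{eq:eta}
 \eta_v=\frac i2\,(\zeta+\omega)\,\frac{\zeta^j-\omega^j}{\zeta-\omega}
 =i\left(\frac{\zeta^j+\omega^j}{2}+\sum_{a=1}^{j-1}\zeta^a\omega^{j-a}\right).
\end{equation}
For $v=e^{-ij\theta}$ we obtain the complex conjugate, and for constant $v$ we obtain zero. So for general $v$, the coefficient $\hat\eta_v(n,m)$ vanishes when $nm<0$. Otherwise it has modulus at most $|\hat v_{n+m}|$, and in that case $|n+m|=|n|+|m|$. Therefore $\|\eta_v\|_{\mathfrak{A}}\leq\|v\|$.

The addition formula for the sine turns (\ref{eq:kernel}) into
\[ L_v=\log\left(\cos\delta_v+\eta_v\,\frac{\sin\delta_v}{\delta_v}\right). \]
For small $v\in V_{\mathbb{C}}$ the right side is a convergent power series in the elements $\delta_v$ and $\eta_v$ of $\mathfrak{A}$. It has no constant term, and its linear term is $\eta_v$. Thus $v\mapsto L_v$ is holomorphic into $\mathfrak{A}$, and $\|L_v\|_{\mathfrak{A}}\leq C\|v\|$.

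Next, for any $L\in\mathfrak{A}$ and $n,m\in\Zs$,
\[ \left|\iint L\,e_n'(\theta)e_m'(\phi)\,d\theta\,d\phi\right|\leq\pi\sqrt{|nm|}\sum_{\pm,\pm}|\hat L(\pm n,\pm m)|
 \leq\frac\pi2\,\|L\|_{\mathfrak{A}}\,w_nw_m, \]
because $(|n|+|m|)^3\geq8|nm|^{3/2}$. So (\ref{eq:period}) defines a bounded linear map from $\mathfrak{A}$ to $\mathfrak{M}$, with norm bounded uniformly in $k$. This proves holomorphicity and the estimate.

Finally let $n\geq1$. By (\ref{eq:eta}) we have $\hat\eta_v(n,n)=i\hat v_{2n}$ and $\hat\eta_v(-n,-n)=-i\hat v_{-2n}$, while $\hat\eta_v(n,-n)=\hat\eta_v(-n,n)=0$. Consequently
\[ \iint\eta_v\sin n\theta\,\sin n\phi\,d\theta\,d\phi=-\pi^2b_{2n}(v). \]
Since $e_n'=-\sqrt{n/\pi}\,\sin n\theta$, this gives (\ref{eq:diagonal}).
\end{proof}

\begin{remark}
The norms are chosen so that (\ref{eq:diagonal}) loses nothing. The coefficient $b_{2n}(v)$ may be any number of order $r^{2n}n^{-3}$, so the diagonal entry may be any number of order $w_n^2$. This is exactly the size allowed in $\mathfrak{M}$.
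\end{remark}

\subsection{Holomorphicity of the spectrum}
We now show that a small perturbation in $\mathfrak{M}$ moves the eigenvalue $d_n$ by an amount of order $w_n^2$, uniformly in $n$. Set $s_n=(1-k)k^{|n|}/2$. Since
\[ d_n-d_m=\frac{2(\kappa_n-\kappa_m)}{(1-\kappa_n)(1-\kappa_m)}, \]
we have
\begin{equation}\label{eq:gap}
 |d_n|\geq s_n \qquad\text{and}\qquad |d_n-d_m|\geq\max(s_n,s_m)\quad\text{for } n\neq m.
\end{equation}
Let $M=\max_{k\in I}8/(1-k)$. Because $r^2\leq k$,
\begin{equation}\label{eq:sum}
 \sum_{n\in\Zs}\frac{w_n^2}{s_n}\leq\frac{2}{1-k}\sum_{n\in\Zs}\frac1{n^2}\leq M.
\end{equation}

\begin{lemma}\label{le:perturbation}
There are holomorphic functions $\Lambda_n$, $n\in\Zs$, on the ball $\|P\|_{\mathfrak{M}}<1/(10M)$, which are real for real $P$ and satisfy
\begin{equation}\label{eq:Lambda}
 |\Lambda_n(P)|\leq2\|P\|_{\mathfrak{M}},\qquad\left|\Lambda_n(P)-\frac{P_{nn}}{w_n^2}\right|\leq6M\|P\|_{\mathfrak{M}}^2,
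\end{equation}
such that $\Delta_k+P$ is similar to the diagonal operator with entries $d_n+w_n^2\Lambda_n(P)$. For real $P$ these entries are distinct and non-zero, and they have the same signs and the same order as the $d_n$.
\end{lemma}

\begin{proof}
Put $\epsilon=\|P\|_{\mathfrak{M}}$ and $c_{ml}=P_{ml}/(w_mw_l)$, so that $|c_{ml}|\leq\epsilon$. Fix $n$. We look for $\xi\in\ell^\infty(\Zs)$ such that the vector $x^{(n)}$ with entries
\[ x^{(n)}_n=1,\qquad x^{(n)}_m=\frac{w_nw_m\,\xi_m}{d_n-d_m}\quad(m\neq n) \]
is an eigenvector with eigenvalue $d_n+w_n^2\xi_n$. For $m\neq n$ let
\[ p_m=\frac{w_m^2}{d_n-d_m},\qquad q_m=\frac{w_n^2}{d_n-d_m}, \]
and let $p_n=q_n=0$. After division by $w_nw_m$, the $m$th row of the eigenvalue equation reads
\begin{equation}\label{eq:fixed}
 \xi_m=c_{mn}+\sum_{l\in\Zs}c_{ml}\,p_l\,\xi_l-q_m\,\xi_n\,\xi_m .
\end{equation}
This includes the case $m=n$.

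By (\ref{eq:gap}) and (\ref{eq:sum}) we have $\sum_l|p_l|\leq M$ and $|q_m|\leq M$. On the ball $\|\xi\|_\infty\leq2\epsilon$, the right side of (\ref{eq:fixed}) therefore differs from $c_{mn}$ by at most $6M\epsilon^2\leq\epsilon$. Its Lipschitz constant there is at most $5M\epsilon\leq1/2$. So (\ref{eq:fixed}) has a unique solution in this ball, and we define $\Lambda_n(P)=\xi_n$. The bounds (\ref{eq:Lambda}) follow. The iterates starting from $\xi=0$ are polynomials in $P$, real for real $P$, and they converge uniformly. Hence $\Lambda_n$ is holomorphic, and real for real $P$.

It remains to see that no eigenvalue has been missed. By (\ref{eq:gap}) and (\ref{eq:sum}),
\[ \sum_n\sum_{m\neq n}|x^{(n)}_m|^2\leq4\epsilon^2\sum_{n,m}\frac{w_n^2w_m^2}{s_ns_m}\leq4\epsilon^2M^2\leq\frac1{25}. \]
Thus the matrix with columns $x^{(n)}$ differs from the identity by an operator of norm at most $1/5$. It is invertible, and it conjugates $\Delta_k+P$ to the stated diagonal operator. Finally $w_n^2|\Lambda_n(P)|\leq2\epsilon Ms_n\leq s_n/5$, so the last claim follows from (\ref{eq:gap}).
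\end{proof}

Let $X\subset V$ be the closed subspace of odd $\pi$-periodic functions, that is, of functions of the form $\sum_{n\geq1}b_{2n}\sin2n\theta$. From now on $\ell^\infty$ denotes the space of bounded real sequences indexed by $n\geq1$. Define the \emph{spectral map}
\[ F_k(v)=\big(\Lambda_n(P_k(v))\big)_{n\geq1}. \]

\begin{theorem}\label{th:spectral}
There is a $\delta_0>0$ such that for every $k\in I$, the map $F_k$ is real-analytic from $\{v\in V:\|v\|<\delta_0\}$ into $\ell^\infty$, with $F_k(0)=0$, and the following hold for all $v$ in this ball.
\begin{enumerate}
\item The eigenvalues of $K_{\Gamma_{k,v}}$ are $1$ and $\pm\lambda_n$, $n\geq1$, where
\begin{equation}\label{eq:eigenvalues}
 \frac{2\lambda_n}{1-\lambda_n}=\frac{2k^n}{1-k^n}+\frac{r^{2n}}{n^2}\,F_k(v)_n .
\end{equation}
All of them are simple.
\item The restriction of $DF_k(v)$ to $X$ is an isomorphism onto $\ell^\infty$.
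\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:holomorphic} and Lemma \ref{le:perturbation}, the coordinates of $F_k$ are holomorphic and uniformly bounded on a ball in $V_{\mathbb{C}}$. The ball and the bound are independent of $k$. So $F_k$ is holomorphic into the complexification of $\ell^\infty$. It is real on $V$ and vanishes at $0$.

By Theorem \ref{th:matrix} and Lemma \ref{le:perturbation}, zero is not an eigenvalue of $K_{\Gamma_{k,v}}$, and the eigenvalues in $(0,1)$ are simple and given by (\ref{eq:eigenvalues}). The remaining ones are determined by Theorem \ref{th:classical}. This proves (1).

By (\ref{eq:diagonal}) and (\ref{eq:Lambda}),
\begin{equation}\label{eq:DF}
 \big(DF_k(0)v\big)_n=t_n^{-1}\,n^3r^{-2n}\,b_{2n}(v).
\end{equation}
For $x\in X$ we have $\|x\|=\frac12\sup_n|b_{2n}(x)|\,r^{-2n}(1+2n)^3$. Hence $DF_k(0)$ maps $X$ isomorphically onto $\ell^\infty$, and the norm of the inverse is bounded uniformly in $k$. The Cauchy estimates give $\|DF_k(v)-DF_k(0)\|\leq C\|v\|$ for small $v$. So (2) holds if $\delta_0$ is small enough.
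\end{proof}

\section{Isospectral curves}

\subsection{The sewing data as coordinates near an ellipse}
Two facts about the curves $\Gamma_{k,v}$ are still required. We must know when two of them are equivalent, and that they account for all curves near an ellipse. In both cases the point is that when $r<\sqrt k$, the annulus $A(r)$ contains the critical points of $J_k$.

Let $\mathcal{S}$ be the group consisting of the four maps $z\mapsto\pm z$, $z\mapsto\pm\bar z$. Its elements commute with $J_k$.

\begin{lemma}\label{le:symmetry}
A conformal or anticonformal automorphism $T$ of $\sphere$ such that $T(E_k)=E_k$ belongs to $\mathcal{S}$.
\end{lemma}

\begin{proof}
If $T$ fixes $\infty$ then it is a similarity, and the claim is clear. Otherwise $T$ is an inversion in a unit circle, centred at a point not on $E_k$, followed by a similarity. In Cartesian coordinates $(x,y)$ centred at that point, write the equation of $E_k$ as $q_2+q_1+q_0=0$, where $q_j$ is homogeneous of degree $j$ and $q_0\neq0$. The inverted curve lies on the quartic
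\[ q_2+(x^2+y^2)\,q_1+(x^2+y^2)^2q_0=0. \]
It is an ellipse similar to $E_k$, so its irreducible equation divides this quartic. The leading form of that equation then divides $(x^2+y^2)^2$. Thus the ellipse is a circle, which is a contradiction.
\end{proof}

\begin{lemma}\label{le:equivalence}
Assume that $I\subset(r^2,1)$. There is a $\delta_1>0$ with the following property. If $k\in I$, if $u,v\in V$ have norm less than $\delta_1$, and if $\Gamma_{k,u}$ and $\Gamma_{k,v}$ are equivalent, then
\[ h_u=N\circ h_v\circ\sigma\quad\text{on }\circl \]
for some $\sigma\in\mathcal{S}$ and some conformal or anticonformal automorphism $N$ of $\disk^-$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails along sequences $k_j\to k$ and $u_j,v_j\to0$. Let $T_j$ be an automorphism of the sphere taking $\Gamma_{k_j,u_j}$ to $\Gamma_{k_j,v_j}$. By Lemma \ref{le:sewing}, both sequences of curves converge smoothly to $E_k$.

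The critical points of the curvature of a curve are the points where it has higher order contact with its osculating circle, so they are preserved by $T_j$. The curvature of $E_k$ has exactly four critical points, all non-degenerate. For large $j$ each of our curves thus has exactly four, which converge to those of $E_k$. After passing to a subsequence, $T_j$ therefore converges to an automorphism $\sigma$ of the sphere preserving $E_k$. By Lemma \ref{le:symmetry}, $\sigma\in\mathcal{S}$. In particular, for large $j$ the map $T_j$ has the same orientation as $\sigma$, and takes the inside of the first curve to the inside of the second.

Define automorphisms of $E_{k_j}^+$ and of $\disk^-$ by
\[ S_j=g_{k_j,v_j}^{-1}\circ T_j\circ g_{k_j,u_j},\qquad R_j=f_{k_j,v_j}^{-1}\circ T_j\circ f_{k_j,u_j}. \]
The maps $R_j$ extend to automorphisms of the sphere, and $R_j\to\sigma$ by Lemma \ref{le:sewing}(4). Set $B_j=h_{v_j}^{-1}\circ R_j\circ h_{u_j}$. By (\ref{eq:welding}),
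\begin{equation}\label{eq:intertwine}
 S_j\circ J_{k_j}=J_{k_j}\circ B_j
\end{equation}
on $\circl$.

Choose $r'$ with $\max(r,k)<r'<\sqrt k$. The maps $h_{u_j}$ and $h_{v_j}$ tend to the identity uniformly on $A(r)$. So for large $j$, $B_j$ extends to an injective holomorphic or antiholomorphic map on $A(r')$, and $B_j\to\sigma$ there. By the identity theorem, (\ref{eq:intertwine}) holds for $r'<|\zeta|<1$. Comparing the critical points of the two sides, we see that $B_j$ permutes $\pm\sqrt{k_j}$. For large $j$ it must then agree with $\sigma$ at these points.

It follows that $\sigma^{-1}\circ S_j$ is a conformal automorphism of $E_{k_j}^+$ which fixes both foci. Hence $S_j=\sigma$, and (\ref{eq:intertwine}) gives $B_j=\sigma$ on $\circl$. That is, $h_{u_j}=R_j^{-1}\circ h_{v_j}\circ\sigma$, contrary to our assumption.
\end{proof}

\begin{lemma}\label{le:chart}
Let $0<k_0<1$ and $\rho>0$ satisfy $\max(\rho,k_0)<r<\sqrt{k_0}$, and assume that $k_0$ is an interior point of $I$. Let $\gamma_j$ be holomorphic functions converging uniformly to $J_{k_0}$ on $A(\rho)$. Then for large $j$, $\gamma_j(\circl)$ is similar to a curve $\Gamma_{k_j,v_j}$, where $k_j\to k_0$ and $v_j\to0$ in $V$.
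\end{lemma}

\begin{proof}
Throughout the proof $j$ is assumed to be large. Choose numbers such that
\[ \max(\rho,k_0)<r_0<r_1<r<\sqrt{k_0}<s<1. \]
The map $\gamma_j$ is injective on $s\leq|\zeta|\leq1/r_0$, and it takes $r_0\leq|\zeta|\leq s$ into a fixed compact subset of $E_{k_0}^+$. So $\gamma_j(\circl)$ is an analytic Jordan curve. If $\Omega_j^\pm$ are its complementary components, then $\gamma_j$ maps $r_0\leq|\zeta|<1$ into $\Omega_j^+$, and $1<|\zeta|\leq1/r_0$ into $\Omega_j^-$.

We first treat the outside. Let $f_j:\disk^-\to\Omega_j^-$ be the conformal map which fixes $\infty$ and has positive derivative there. By the Carath\'eodory kernel theorem, $f_j\to J_{k_0}$. The map $\beta_j=f_j^{-1}\circ\gamma_j$ is holomorphic on $1<|\zeta|<1/r_0$ and preserves $\circl$, so it extends by reflection to $A(r_0)$. It tends to the identity locally uniformly off $\circl$. By the maximum principle it does so on all of $A(r_0)$.

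Next we choose $k_j$. By Hurwitz's theorem, $\gamma_j$ has simple critical points $\zeta_j^\pm\to\pm\sqrt{k_0}$. Their images $a_j^\pm\in\Omega_j^+$ tend to the foci of $E_{k_0}$. The hyperbolic distance between the foci in $E_k^+$ is a continuous and strictly increasing function of $k$, because the confocal domains $k^{-1/2}E_k^+$ shrink as $k$ increases. By the kernel theorem, the hyperbolic distance between $a_j^+$ and $a_j^-$ in $\Omega_j^+$ tends to the value of this function at $k_0$. Hence there are $k_j\to k_0$ and conformal bijections
\[ G_j:\Omega_j^+\longrightarrow E_{k_j}^+,\qquad G_j(a_j^\pm)=\pm2\sqrt{k_j}. \]
Any limit of the $G_j$ is an automorphism of $E_{k_0}^+$ fixing the foci. Thus $G_j$ and $G_j^{-1}$ tend to the identity locally uniformly.

We now lift $\Phi_j=G_j\circ\gamma_j$ through $J_{k_j}$. On $r_0<|\zeta|<1$ we have $\Phi_j^2-4k_j\to(\zeta-k_0/\zeta)^2$ locally uniformly. The zeros of $\Phi_j^2-4k_j$ are those of $(\gamma_j-a_j^+)(\gamma_j-a_j^-)$. By Hurwitz's theorem on the closed annulus, these are exactly the two double zeros $\zeta_j^\pm$. The winding number of $\Phi_j^2-4k_j$ along $|\zeta|=s$ equals that of the limit, which is even. So there is a holomorphic square root, and we choose it to converge to $\zeta-k_0/\zeta$. Set
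\[ \alpha_j=\tfrac12\left(\Phi_j+\sqrt{\Phi_j^2-4k_j}\right). \]
Then $\alpha_j$ has no zeros, $J_{k_j}\circ\alpha_j=\Phi_j$, and $\alpha_j$ tends to the identity locally uniformly on $r_0<|\zeta|<1$.

The preimage under $G_j$ of the segment joining the foci converges to $[-2\sqrt{k_0},2\sqrt{k_0}]$. Hence $\Phi_j$ omits $[-2\sqrt{k_j},2\sqrt{k_j}]$ on $s\leq|\zeta|<1$, and by connectedness $|\alpha_j|>\sqrt{k_j}$ there. Consequently $\alpha_j$ extends to a homeomorphism of $\circl$. As before, it extends by reflection to $A(r_0)$, and tends to the identity locally uniformly there.

It follows that $h_j=\beta_j\circ\alpha_j^{-1}$ is holomorphic on $A(r_1)$, preserves $\circl$, and tends to the identity uniformly. Write $h_j(\zeta)=\zeta\exp(iv_j^\sharp(\zeta))$, with $v_j^\sharp\to0$ uniformly on $A(r_1)$. Since $r_1<r$, the Cauchy estimates give $v_j\to0$ in $V$.

Finally, $G_j^{-1}\circ J_{k_j}=\gamma_j\circ\alpha_j^{-1}=f_j\circ h_{v_j}$ on $\circl$. By (\ref{eq:welding}), the conformal maps $G_j^{-1}\circ g_{k_j,v_j}^{-1}$ and $f_j\circ f_{k_j,v_j}^{-1}$ therefore agree on the analytic curve $\Gamma_{k_j,v_j}$. Together they form a conformal automorphism of the sphere which fixes $\infty$ and takes $\Gamma_{k_j,v_j}$ to $\gamma_j(\circl)$.
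\end{proof}

\subsection{Deformations with fixed or prescribed spectrum}
We can now state and prove the main result.

\begin{theorem}\label{th:main}
Let $0<k_0<1$ and $0<\rho<\sqrt{k_0}$. There is an $\varepsilon>0$ with the following property. Let $\gamma$ be holomorphic on $A(\rho)$ with $|\gamma-J_{k_0}|<\varepsilon$, and let $\Gamma=\gamma(\circl)$. Then there are a ball $B$ about $0$ in an infinite-dimensional real Banach space, and Jordan curves $\Gamma(y)$, $y\in B$, with $\Gamma(0)=\Gamma$, such that
\begin{enumerate}
\item each $\Gamma(y)$ is real-analytic and has positive curvature, and it has a parametrization which depends real-analytically on $y$;
\item each $\Gamma(y)$ is isospectral to $\Gamma$;
\item for each $y\in B$ there are at most four $y'\in B$ such that $\Gamma(y')$ is equivalent to $\Gamma(y)$.
\end{enumerate}
In particular, every non-circular ellipse belongs to such a family.
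\end{theorem}

\begin{proof}
Choose $r$ with $\max(\rho,k_0)<r<\sqrt{k_0}$, and a compact interval $I\subset(r^2,1)$ with $k_0$ in its interior. Let $\delta\leq\min(\delta_0,\delta_1)$ be positive and so small that Lemma \ref{le:sewing} holds for $\|v\|<\delta$. By Lemma \ref{le:chart}, if $\varepsilon$ is small enough then $\Gamma=T(\Gamma_{k,v_0})$ for a similarity $T$, some $k\in I$, and some $v_0\in V$ with $\|v_0\|<\delta$.

Let
\[ Y=\{y\in V : b_{2n}(y)=0\text{ for all }n\geq1,\ \ y(0)=y(\pi/2)=y(\pi)=0\}. \]
This is a closed subspace with $X\cap Y=\{0\}$. It is infinite-dimensional, since it contains $\cos2m\theta-\cos(2m+4)\theta$ for every $m\geq0$. By Theorem \ref{th:spectral}(2) and the implicit function theorem, there are a ball $B\subset Y$ and a real-analytic map $x:B\to X$ with $x(0)=0$, such that $v(y)=v_0+y+x(y)$ satisfies
\[ \|v(y)\|<\delta\qquad\text{and}\qquad F_k(v(y))=F_k(v_0). \]
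Set $\Gamma(y)=T(\Gamma_{k,v(y)})$. Then (1) follows from Lemma \ref{le:sewing}, and (2) from Theorem \ref{th:spectral}(1).

To prove (3), fix $y$ and suppose that $\Gamma(y')$ is equivalent to $\Gamma(y)$. By Lemma \ref{le:equivalence},
\[ h_{v(y')}=N\circ h_{v(y)}\circ\sigma \]
for some $\sigma\in\mathcal{S}$, and $N$ necessarily has the same orientation as $\sigma$. All functions in $X$ and in $Y$ vanish at $0$, $\pi/2$ and $\pi$. So $h_{v(y')}$ agrees with $h_{v_0}$ at $1$, $i$ and $-1$, and these three values determine $N$ once $\sigma$ is given. There are thus at most four possibilities for $h_{v(y')}$. Each determines the small function $v(y')$, and hence $y'$, because $X\cap Y=\{0\}$.
\end{proof}

\begin{remark}
For the ellipse itself we may take $k=k_0$ and $v_0=0$. Since $x(y)$ is odd and $\pi$-periodic, Lemma \ref{le:sewing}(5) shows that $\Gamma(y)$ is centrally symmetric when $y$ is $\pi$-periodic, and symmetric in the real axis when $y$ is odd. Both conditions define infinite-dimensional subspaces of $Y$. For the second, consider $\sin(2m+1)\theta+\sin(2m+3)\theta$. So neither of these symmetries alone restores rigidity.
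\end{remark}

When both symmetries are imposed, the eigenvalues become local coordinates.

\begin{theorem}\label{th:prescribe}
Let $0<k<1$, and take $r=\sqrt k$ and $I=\{k\}$. There are an $\varepsilon>0$ and a neighbourhood $U$ of $0$ in $X$ with the following property. For every real sequence $(\lambda_n)_{n\geq1}$ such that
\[ \left|\frac{\lambda_n}{k^n}-1\right|\leq\frac{\varepsilon}{n^2}\qquad\text{for all } n, \]
there is exactly one $x\in U$ such that $\lambda_n(\Gamma_{k,x})=\lambda_n$ for all $n$. The curve $\Gamma_{k,x}$ is real-analytic, has positive curvature, and is symmetric in both coordinate axes.
\end{theorem}

\begin{proof}
By Theorem \ref{th:spectral}(2) and the inverse function theorem, $F_k$ maps a small neighbourhood $U$ of $0$ in $X$ bijectively onto a neighbourhood of $0$ in $\ell^\infty$. By (\ref{eq:eigenvalues}), the curve $\Gamma_{k,x}$ has the required eigenvalues if and only if
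\[ F_k(x)_n=\frac{n^2}{k^n}\left(\frac{2\lambda_n}{1-\lambda_n}-\frac{2k^n}{1-k^n}\right)\qquad\text{for all } n. \]
The function $2\lambda/(1-\lambda)$ is Lipschitz on $[0,(1+k)/2]$. For small $\varepsilon$ the right side is therefore bounded by $C\varepsilon$, and there is a unique solution in $U$. The last claim follows from Lemma \ref{le:sewing}.
\end{proof}

\begin{remark}
By Schiffer's theorem \cite{Schiffer81}, the Grunsky operators of the curves $\Gamma(y)$ in Theorem \ref{th:main} all have the same singular values. The Grunsky operator itself determines the conformal map up to a M\"obius transformation \cite{RSS,TakhtajanTeo}. Theorem \ref{th:main} shows that this injectivity of the period mapping is lost, along infinite-dimensional sets, when only the singular values are kept.
\end{remark}

\begin{remark}
Since $k_0$ may be arbitrarily small, there are non-trivial isospectral families as close to the circle as we please. Our results are nevertheless local. We do not know whether the circle is the only smooth curve determined by its spectrum.
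\end{remark}

\end{document}
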